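\documentclass[a4paper,12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,hyperref}
\usepackage[left=3cm,right=3cm,top=3cm,bottom=3cm]{geometry}

\numberwithin{equation}{section}
\theoremstyle{definition}
\newtheorem{thm}{Theorem}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{defn}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}

\newcommand{\F}{\mathbb F}
\newcommand{\Id}{\mathrm{Id}_G}
\newcommand{\End}{\mathrm{End}_{\mathbb F}}

\title[Identities and structure constants]{Identities and structure constants of finite-dimensional graded simple algebras}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Over an algebraically closed field, a finite-dimensional graded simple algebra is determined by its graded polynomial identities. We give a short proof of this theorem, in which Cramer's rule turns each equation between structure constants into an identity. The only results quoted in the proof are Burnside's theorem and the weak Nullstellensatz.
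\end{abstract}
\maketitle

\section*{Introduction}

Polynomial identities do not determine an algebra in general. They cannot tell $A$ from $A\oplus A$, nor the real quaternions from $M_2(\mathbb R)$.

For finite-dimensional simple algebras over an algebraically closed field, no such examples exist. This was shown for Lie algebras by Kushkulei and Razmyslov \cite{KR}, for Jordan algebras by Drensky and Racine \cite{DR}, and for arbitrary algebras by Razmyslov \cite[\S 5]{R} and by Shestakov and Zaicev \cite{SZ}. The corresponding statement for graded simple algebras was proved:
\begin{itemize}
\item for associative algebras, by Koshlukov and Zaicev \cite{KZ} (abelian groups, with a restriction on the characteristic) and by Aljadeff and Haile \cite{AH} (any group, in characteristic zero);

\item for arbitrary algebras, by Bianchi and Diniz \cite{BD} (abelian groups) and by Bahturin and Yasumura \cite{BY} (any semigroup).
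\end{itemize}

We give a direct proof of the theorem of Bianchi and Diniz. As in \cite{BY}, the group need not be abelian.

\begin{thm}\label{main}
Let $G$ be a group, and let $A$ and $B$ be finite-dimensional $G$-graded simple algebras, not necessarily associative, over an algebraically closed field $\F$ of any characteristic. Then $A$ and $B$ are isomorphic as graded algebras if and only if their graded polynomial identities coincide.
\end{thm}

The proof in \cite{BD}, modelled on \cite{SZ}, localizes an algebra of generic elements and shows that the result is graded simple. It uses graded centroids, central polynomials for matrices, a graded Posner--Rowen argument, scalar extensions, and the extension of field isomorphisms. The proof in \cite{BY} is a reduction to Razmyslov's theorem for algebras of arbitrary signature, which rests in turn on his rank theorem and on central closures of prime algebras.

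The proof below needs none of this structure theory. We write down one alternating operator that does not vanish on $B$. With its help, any polynomial equation satisfied by the structure constants of $A$ in all bases becomes an explicit identity of $A$, namely \eqref{Q}. Evaluating this identity in $B$ shows that the structure constants of $B$ satisfy the same equation. After exchanging the roles of the two algebras, we obtain from the Nullstellensatz a basis of $A$ and a basis of $B$ with equal structure constants.

Three ingredients come from earlier work. Treating the projections of a grading as operations (Lemma \ref{terms}) is the idea of Bahturin and Yasumura \cite[Corollary 2.5]{BY}. Reading off coordinates from an alternating polynomial is a classical device in the theory of Capelli identities, and it underlies Razmyslov's approach \cite{R}, which is the closest to ours. Finally, Lemma \ref{orbits} is a case of the standard fact that an orbit of an algebraic group is determined by its closure \cite[I.1.8]{Bo}. We prove it by specialization, a method also used in \cite[Section 2.2]{BD} and credited there to Shestakov and Zaicev. The contribution of this note is the direct passage from identities to structure constants in Lemma \ref{alt} and Proposition \ref{transfer}.

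Section \ref{prelim} fixes notation. Section \ref{inter} contains the three steps of the argument, and Section \ref{final} assembles them.

\section{Preliminaries}\label{prelim}

Throughout, $\F$ is an algebraically closed field and $G$ is a group. A \textbf{graded algebra} is an $\F$-algebra $C=\bigoplus_{g\in G}C_g$ with $C_gC_h\subseteq C_{gh}$. We write $\pi_g$ for the projection onto $C_g$, and $L_c$, $R_c$ for left and right multiplication by $c\in C$. A subspace is \textbf{homogeneous} if every $\pi_g$ preserves it. The algebra $C$ is \textbf{graded simple} if $C^2\neq0$ and its only homogeneous ideals are $0$ and $C$. A homomorphism is \textbf{graded} if it commutes with every $\pi_g$.

Let $\F\{X\}$ be the free non-associative algebra on variables $x_{i,g}$ ($i\geq1$, $g\in G$), graded by $\deg x_{i,g}=g$. The set $\Id(C)$ of \textbf{graded identities} of $C$ consists of the elements of $\F\{X\}$ that vanish whenever each $x_{i,g}$ takes a value in $C_g$. If $C$ is associative, this is the preimage of its ideal of identities in the free associative graded algebra, so either convention may be used in Theorem \ref{main}.

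From now on $A$ and $B$ are finite-dimensional graded algebras, and $\Gamma$ is the finite set of those $g\in G$ for which $A_g\neq0$ or $B_g\neq0$. A \textbf{term} is an expression built from ungraded variables by linear combinations, products, and the symbols $\pi_g$ with $g\in\Gamma$. It can be evaluated at arbitrary elements, homogeneous or not, of any graded algebra $C$. A \textbf{formal operator} is a noncommutative polynomial, with constant term allowed, in the symbols $\pi_g$, $L_t$, $R_t$, where $g\in\Gamma$ and $t$ runs over the terms. When its variables are evaluated in $C$, it becomes an element of $\End\,C$.

\begin{lem}\label{terms}
If $\Id(A)\subseteq\Id(B)$, then every term or formal operator that vanishes identically on $A$ vanishes identically on $B$.
\end{lem}

\begin{proof}
Given a term $t(x_1,\dots,x_r)$, let $\tilde t$ be its value in the graded algebra $\F\{X\}$ at $x_i=\sum_{g\in\Gamma}x_{i,g}$. Let $C$ be $A$ or $B$. A substitution $x_{i,g}\mapsto c_{i,g}\in C_g$ is a graded homomorphism, so it sends $\tilde t$ to $t(c_1,\dots,c_r)$, where $c_i=\sum_{g\in\Gamma}c_{i,g}$. Every $r$-tuple in $C$ arises in this way. Hence $t$ vanishes on $C$ if and only if $\tilde t\in\Id(C)$, and the claim follows for terms. For a formal operator $Q$, apply this to the term $Qz$, where $z$ is a new variable.
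\end{proof}

We use two textbook results.
\begin{itemize}
\item \textbf{Burnside's theorem} \cite[Chapter XVII, \S3]{L}. Let $V\neq0$ be a finite-dimensional vector space over $\F$. A unital subalgebra of $\End\,V$ whose only invariant subspaces are $0$ and $V$ is equal to $\End\,V$.

\item \textbf{The weak Nullstellensatz} \cite[Chapter IX, \S1]{L}. Every non-zero finitely generated commutative associative unital $\F$-algebra has a unital $\F$-algebra homomorphism to $\F$.
\end{itemize}

\section{Intermediate results}\label{inter}

We first show that the identities of a graded simple algebra determine the equations satisfied by its structure constants. We then show that these equations determine the algebra.

\subsection{On multiplication operators and structure constants}

Simplicity enters the proof only through the next lemma.

\begin{lem}\label{alt}
Suppose that $B$ is graded simple, with basis $b=(b_1,\dots,b_n)$. There exist a formal operator $W(x;y)=W(x_1,\dots,x_n;y_1,\dots,y_n)$ and a non-zero $v\in B$ such that:
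\begin{enumerate}
\item[(i)] in any graded algebra, and for any fixed value of $y$, the value of $W$ is an alternating multilinear function of $x_1,\dots,x_n$;
\item[(ii)] $W(b;b)\,v=v$.
\end{enumerate}
\end{lem}

\begin{proof}
A subspace of $B$ invariant under all the $\pi_g$, $L_{b_j}$, $R_{b_j}$ is a homogeneous ideal. By Burnside's theorem, every linear operator on $B$ is therefore the value at $y=b$ of a formal operator in $y_1,\dots,y_n$. Choose $u,v\in B$ with $uv\neq0$, and then formal operators $S,T_1,\dots,T_n$ in $y_1,\dots,y_n$ whose values at $y=b$ satisfy
\[
S(uv)=v,\qquad T_ib_j=\delta_{ij}u .
\]
The formal operator $H_i(z)=S\,L_{T_iz}$ is linear in the variable $z$, and at $y=b$ we have
\begin{equation}\label{H}
H_i(b_j)\,v=\delta_{ij}v .
\end{equation}
Define
\[
W=\sum_{\sigma\in \mathrm{Sym}(n)}\operatorname{sgn}(\sigma)\,H_1(x_{\sigma(1)})\cdots H_n(x_{\sigma(n)}).
\]
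This is multilinear in the $x_i$, and its summands cancel in pairs when two of the $x_i$ are equal, so (i) holds. At $x=y=b$, equation \eqref{H} shows that the summand with $\sigma=\mathrm{id}$ fixes $v$ and that all other summands annihilate $v$. This gives (ii).
\end{proof}

\begin{defn}\label{sc}
Fix $n\geq 1$. Let $(w_1,k_1),\dots,(w_N,k_N)$ be a list of all pairs $(w,k)$ in which $1\leq k\leq n$ and $w$ is one of the terms
\[
x_ix_j,\qquad \pi_gx_j\qquad(1\leq i,j\leq n,\ g\in\Gamma).
\]
If $c=(c_1,\dots,c_n)$ is a basis, not necessarily homogeneous, of a graded algebra $C$, let $\gamma_s(c)$ be the coefficient of $c_{k_s}$ in $w_s(c)$. We call $\gamma(c)=(\gamma_1(c),\dots,\gamma_N(c))$ the \textbf{structure constants} of $C$ in this basis, and we put
\[
J(C)=\{P\in\F[t_1,\dots,t_N]\mid P(\gamma(c))=0\text{ for every basis $c$ of $C$}\}.
\]
\end{defn}

\begin{prop}\label{transfer}
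Suppose that $B$ is graded simple, $\dim A\leq\dim B$, and $\Id(A)\subseteq\Id(B)$. Then $\dim A=\dim B$ and $J(A)\subseteq J(B)$.
\end{prop}

\begin{proof}
Let $b=(b_1,\dots,b_n)$ be any basis of $B$, and take $W$ and $v$ from Lemma \ref{alt}. An alternating multilinear function vanishes on linearly dependent tuples. So if $\dim A<n$, then $W$ vanishes on $A$, and hence on $B$ by Lemma \ref{terms}. This contradicts $W(b;b)v=v$. Thus $\dim A=n$.

Consider the following formal operators in $x=(x_1,\dots,x_n)$:
\[
D=W(x;x),\qquad
D_s=W(x_1,\dots,x_{k_s-1},\,w_s(x),\,x_{k_s+1},\dots,x_n;\,x),
\]
where $1\leq s\leq N$. Let $c$ be a basis of $A$ or of $B$. Expanding $w_s(c)$ in this basis and using that $W(\,\cdot\,;c)$ is alternating and multilinear, we obtain Cramer's rule:
\begin{equation}\label{cramer}
D_s(c)=\gamma_s(c)\,D(c).
\end{equation}
Now let $P=\sum_m p_m\,t_1^{m_1}\cdots t_N^{m_N}\in J(A)$ have degree at most $d$. Writing $|m|=m_1+\dots+m_N$, set
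\begin{equation}\label{Q}
Q=\sum_{|m|\leq d} p_m\,D_1^{m_1}\cdots D_N^{m_N}\,D^{\,d+1-|m|}.
\end{equation}
By \eqref{cramer}, for every basis $c$ of $A$ or of $B$,
\begin{equation}\label{value}
Q(c)=P(\gamma(c))\,D(c)^{d+1}.
\end{equation}

We claim that $Q(a)=0$ for every $n$-tuple $a$ of elements of $A$. If $a$ is a basis, this follows from \eqref{value}, because $P\in J(A)$. Otherwise $a$ is linearly dependent, so $D(a)=0$, and every summand of \eqref{Q} contains the factor $D$.

By Lemma \ref{terms}, $Q$ also vanishes on $B$. Since $D(b)v=v$, equation \eqref{value} gives
\[
0=Q(b)\,v=P(\gamma(b))\,v .
\]
Hence $P(\gamma(b))=0$. The basis $b$ was arbitrary, so $P\in J(B)$.
\end{proof}

\subsection{A technical result on algebras with the same structure equations}

The remaining step involves neither identities nor simplicity.

\begin{lem}\label{orbits}
If $\dim A=\dim B=n\geq1$ and $J(A)=J(B)$, then $A$ and $B$ are isomorphic as graded algebras.
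\end{lem}

\begin{proof}
Identify the vector spaces $A$ and $B$ with $\F^n$, so that a basis is the list of columns of an invertible matrix $c$. In either algebra, $\gamma_s(c)$ is the $k_s$-th entry of $c^{-1}w_s(c)$. As a function of $c$, it is therefore given by an element of the domain
\[
\mathcal O=\F[\,\xi_{ij},\ \det(\xi_{ij})^{-1}\,],
\]
where the indeterminates $\xi_{ij}$ stand for the entries of $c$. Sending $t_s$ to this element, computed in $A$ and in $B$ respectively, defines homomorphisms $\alpha,\beta\colon\F[t_1,\dots,t_N]\to\mathcal O$. Since $\F$ is infinite, only the zero element of $\mathcal O$ vanishes at all invertible matrices. Hence $\ker\alpha=J(A)=J(B)=\ker\beta$.

Thus $\alpha$ and $\beta$ give two embeddings of $Z=\F[t_1,\dots,t_N]/J(A)$ in $\mathcal O$. Form $\mathcal O\otimes_Z\mathcal O$, using $\alpha$ in the first factor and $\beta$ in the second. This ring has a unital homomorphism to $\mathbb E\otimes_{\mathbb K}\mathbb E$, where $\mathbb E$ and $\mathbb K$ are the fields of fractions of $\mathcal O$ and $Z$. A tensor product of non-zero vector spaces is non-zero, so $\mathcal O\otimes_Z\mathcal O\neq0$. It is also a finitely generated $\F$-algebra, and the Nullstellensatz provides a homomorphism $\varphi\colon\mathcal O\otimes_Z\mathcal O\to\F$.

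The maps $f\mapsto\varphi(f\otimes1)$ and $f\mapsto\varphi(1\otimes f)$ from $\mathcal O$ to $\F$ are the evaluations at two invertible matrices $a$ and $b$. Regard $a$ as a basis of $A$ and $b$ as a basis of $B$. For every $s$,
\[
\gamma_s(a)=\varphi(\alpha(t_s)\otimes1)=\varphi(1\otimes\beta(t_s))=\gamma_s(b).
\]
So the linear bijection $a_i\mapsto b_i$ preserves products and commutes with $\pi_g$ for $g\in\Gamma$. All other projections are zero on both algebras, so it is a graded isomorphism.
\end{proof}

\section{Proof of Theorem \ref{main}}\label{final}

Isomorphic graded algebras clearly have the same graded identities. Conversely, let $A$ and $B$ be graded simple with $\Id(A)=\Id(B)$. By symmetry we may assume that $\dim A\leq\dim B$. Proposition \ref{transfer} gives $\dim A=\dim B$ and $J(A)\subseteq J(B)$. As the dimensions are equal, the proposition also applies with $A$ and $B$ interchanged, and so $J(A)=J(B)$. By Lemma \ref{orbits}, $A$ and $B$ are isomorphic as graded algebras. \hfill\qedsymbol

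\begin{rem}
The proof applies without change when $G$ is a semigroup. A small addition also covers the graded prime algebras treated in \cite{BY}, that is, the non-zero algebras in which any two non-zero homogeneous ideals have non-zero product. Only the construction of operators $H_i$ satisfying \eqref{H} has to be revisited.

Let $B$ be graded prime, and let $M\subseteq\End\,B$ be the unital subalgebra generated by the multiplications and the projections. Take a minimal non-zero homogeneous ideal $I$ and $0\neq v\in I$. By Burnside's theorem, $M$ induces every linear operator on $I$. For $0\neq c\in B$, the subspace $Mc$ is a non-zero homogeneous ideal, so $(Tc)u\neq0$ for some $T\in M$ and $u\in I$. Choose $U,S\in M$ with $Uv=u$, $S(I)\subseteq\F v$ and $S((Tc)u)=v$. Then $SL_{Tz}Uv=\lambda(z)v$ for all $z\in B$, where $\lambda$ is a linear form with $\lambda(c)=1$. The forms obtained in this way have no common zero other than $0$, so they span the dual space of $B$. In particular, the basis dual to $b$ lies in their span, and the corresponding linear combinations $H_i(z)$ of the operators $SL_{Tz}U$ satisfy \eqref{H}.
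\end{rem}

\end{document}
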